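\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\half}{\frac12}
\newcommand{\thalf}{\frac32}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Cyclotomic Partition Algebras]
{A Presentation for Cyclotomic $q$--Partition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partition algebras; cyclotomic Hecke algebras; Jucys--Murphy elements; presentation.}

\begin{abstract}
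We give a presentation for the centraliser algebra of $k$--fold restriction and induction of the trivial module of a cyclotomic Hecke algebra of type $G(\ell,1,n)$. It holds for all positive integers $\ell$, $n$ and $k$, for all parameters, degenerate or not, and over every commutative ring. The generators generalise those used by Enyang for the partition algebras. We also show that Enyang's relations do not present the partition algebra when $k\ge3$, and we supply the missing relations.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be the permutation module of the symmetric group $\Sym_n$. At $z=n$, the partition algebra $\mathcal{A}_k(z)$ of Martin~\cite{Ma} and Jones~\cite{Jo} maps onto $\End_{\Sym_n}(V^{\otimes k})$, isomorphically if $n\ge 2k$. Halverson and Ram~\cite{HR} and East~\cite{Ea} presented $\mathcal{A}_k(z)$ using diagram generators. For $n<2k$, Benkart and Halverson~\cite{BH} showed in characteristic zero that one more relation presents the centraliser.

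Enyang~\cite{En} found a second set of generators, adapted to the Jucys--Murphy elements, and stated a presentation in terms of them~\cite[Theorem~4.1]{En}. These generators have been used to construct seminormal forms~\cite{En2}, central elements~\cite{Cr} and an affine partition algebra~\cite{CD}. Brundan and Vargas~\cite{BV}, building on~\cite{LS}, realised them in Khovanov's Heisenberg category~\cite{Kh}.

Tensoring with $V$ is restriction to $\Sym_{n-1}$ followed by induction, so other towers of algebras have analogues of the partition algebra. Wreath products give the coloured partition algebras of Bloss~\cite{Bl}. Hecke algebras of type $A$ give the $q$--partition algebras of Halverson and Thiem~\cite{HT}, who raised the question of generators and relations; see also Thangavelu and Dipper~\cite{TD}.

This paper treats the cyclotomic Hecke algebras of arbitrary level $\ell$. They include the Hecke algebras of types $A$ and $B$, the Ariki--Koike algebras, their degenerate versions, and the group algebras of $G(\ell,1,n)$. We prove three results.
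\begin{enumerate}
\item For $n\ge2k$, the centraliser has an explicit presentation in generators of Enyang's type, over any commutative ring. The same relations define a generic algebra which is free of rank
\begin{align*}
\beta_\ell(2k)=\sum_j\ell^{2k-j}S(2k,j),
\end{align*}
where $S(m,j)$ is a Stirling number of the second kind (Theorem~\ref{main}). Here $k$ may be a half--integer.
\item For integers $k$ and $1\le n<2k$, one further relation presents the centraliser, again over any commutative ring (Theorem~\ref{kernel}).
\item For $k\ge3$, the relations of~\cite[Theorem~4.1]{En} define an algebra of infinite rank (Proposition~\ref{counter}). Two further families of relations give a presentation of $\mathcal{A}_k(z)$, and none of these can be omitted (Theorem~\ref{repair}).
\end{enumerate}

Several ingredients come from earlier work. The operators in \S\ref{s-sw} are modelled on~\cite{BV}, and their normalisation on~\cite{CD}. The computations in \S\ref{s-hecke} are versions of the Mackey, Frobenius and bubble slide formulae of~\cite{Kl,Kh,BSW}. The spanning argument in Proposition~\ref{span} follows the use of the Jones basic construction in~\cite{HR,GG,EG}.

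In \S\ref{s-part} we discuss Enyang's relations, and in \S\ref{s-hecke} we collect facts about cyclotomic Hecke algebras. In \S\ref{s-pres} we state the presentation and bound the rank of the algebra it defines. In \S\ref{s-sw} we prove Schur--Weyl duality and complete the proofs.

\section{The Partition Algebras}\label{s-part}
The indices $i,j,m,n,r$ are integers, while $a,b,c,k$ lie in $\half\ZZ_{\ge0}$. The \emph{mirror image} of a relation is obtained by reversing all its words. \emph{In the presentations of this section and of \S\ref{s-pres}, each relation is imposed together with its mirror image, for all indices for which the generators in it exist.}

In this section $k$ is an integer. The algebra $\mathcal{A}_k(z)$ is free over $\ZZ[z]$ on the set partitions of $2k$ points, so it has rank $\beta_1(2k)$. It is generated by $s_1,\dots,s_{k-1}$ and $p_1,p_{\thalf},\dots,p_k$. At $z=n$ it acts on $V^{\otimes k}$, whose basis we write as words $(\alpha_1,\dots,\alpha_k)$ in $\{1,\dots,n\}$. The element $s_i$ exchanges places $i$ and $i+1$, the element $p_i$ sums over all values of the letter in place $i$, and $p_{i+\half}$ projects onto the words with $\alpha_i=\alpha_{i+1}$. This action is faithful for $n\ge2k$~\cite[Theorem~3.6]{HR}.

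Enyang's element $\sigma_{i+\half}$ applies the transposition $(\alpha_i\;\alpha_{i+1})$ to each of $\alpha_1,\dots,\alpha_{i-1}$, and $\sigma_{i+1}=s_i\sigma_{i+\half}$; see~\cite[Proposition~5.2]{En}.\footnote{This description does not depend on~\cite[Theorem~4.1]{En}. By~\cite[Proposition~3.4]{En}, the element $\sigma_{i+\half}\in\mathcal{A}_{i+\half}(z)$ commutes with $s_i$, so it preserves the letters in places $i$ and $i+1$. Its action can therefore be read off from $\sigma_{i+\half}p_ip_{i+\half}=L_ip_{i+\half}$~\cite[Proposition~3.2]{En}. The recursion~\cite[(3.1)]{En} then shows by induction that $L_i$ applies $\sum_\alpha(\alpha_i\;\alpha)$ to the first $i$ letters.}
With $\sigma_{\thalf}=1$ and $s_i=\sigma_{i+\half}\sigma_{i+1}$, the relations of~\cite[Theorem~4.1]{En} on the generators $p_a$ ($1\le a\le k$) and $\sigma_a$ ($2\le a\le k$) are the following. We correct evident misprints as in~\cite[\S2.2]{CD}.
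\begin{enumerate}[label=(E\arabic*)]
\item $\sigma_a^2=1$, \ $\sigma_{i+\half}\sigma_{i+1}=\sigma_{i+1}\sigma_{i+\half}$, \ $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$.
\item Both $p_a$ and $\sigma_a$ commute with $p_b$ if $b\ge a+1$, and with $\sigma_b$ if $b\ge a+\thalf$.
\item $p_i^2=zp_i$, \ $p_{i+\half}^2=\sigma_{i+\half}p_{i+\half}=\sigma_{i+1}p_{i+\half}=p_{i+\half}$, \ $p_ap_{a\pm\half}p_a=p_a$, \ and $\sigma_{i+\half}p_ip_{i+1}=\sigma_{i+1}p_ip_{i+1}$.
\item $\sigma_{i+\half}p_i\sigma_{i+\half}=\sigma_{i+1}p_{i+1}\sigma_{i+1}$, \ $\sigma_{i+\half}p_{i-\half}\sigma_{i+\half}=\sigma_ip_{i+\half}\sigma_i$.
\end{enumerate}
Enyang proves that these relations hold in $\mathcal{A}_k(z)$ and that they imply those of Halverson and Ram. This makes $\mathcal{A}_k(z)$ a retract of the presented algebra. It does not show that the $s_i$ and $p_a$ generate the presented algebra, and in fact they do not.

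\begin{proposition}\label{counter}
If $k\ge3$, the algebra presented by \textup{(E1)--(E4)} has infinite rank over $\ZZ[z]$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be obtained from $\Sym_k$ by adjoining an involution $y$ which commutes with $s_j$ for $j\ne k-2$. This is a Coxeter group in which $ys_{k-2}$ has infinite order. The assignment
\begin{align*}
p_a\mapsto0,\qquad \sigma_{i+\half}\mapsto1,\quad\sigma_{i+1}\mapsto s_i\quad(i\le k-2),\qquad
\sigma_{k-\half}\mapsto y,\qquad\sigma_k\mapsto ys_{k-1}
\end{align*}
respects (E1)--(E4) and defines a surjection onto $\ZZ[z]\Gamma$.
\end{proof}

The next theorem is proved at the end of \S\ref{s-sw}.

\begin{theorem}\label{repair}
Put $\tau_a=\sigma_a-p_{i+\half}$ for $a=i+\half,\,i+1$. Then $\mathcal{A}_k(z)$ is presented by \textup{(E1)--(E4)} together with the relations, for $2\le i\le k-1$,
\begin{gather}
\sigma_{i+\half}p_{i-\half}p_i=\sigma_ip_{i+\half}p_i,\label{new-1}\\
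(\tau_{i-\half}\tau_{i+\half}\tau_{i-\half}-\tau_{i+\half}\tau_{i-\half}\tau_{i+\half})(1-p_{i-\half})\tau_{i+\half}(1-p_{i-\half})=0.\label{new-2}
\end{gather}
No one of these additional relations, taken with its mirror image, can be omitted.
\end{theorem}

\section{Cyclotomic Hecke Algebras}\label{s-hecke}
Let $\kk$ be a commutative ring, $q\in\kk^\times$ and $\kappa\in\kk$, and let $f\in\kk[t]$ be monic of degree $\ell\ge1$. Write
\begin{align*}
[j]=1+q+\dots+q^{j-1}\qquad\text{and}\qquad\psi(t)=\kappa+(1-q)t.
\end{align*}
For $n\ge1$, the algebra $H=H_n(f)$ is generated by $T_1,\dots,T_{n-1}$ and commuting Jucys--Murphy elements $X_1,\dots,X_n$, subject to the type $A$ braid relations and
\begin{align*}
(T_i-q)(T_i+1)=0,\quad T_iX_iT_i=qX_{i+1}+\kappa T_i,\quad T_iX_j=X_jT_i\ \ (j\ne i,i+1),\quad f(X_n)=0.
\end{align*}
For $\kappa=0$ this is the Ariki--Koike algebra with Hecke parameter $q^{-1}$ and standard generators $X_n,T_{n-1}^{-1},\dots,T_1^{-1}$. For $q=\kappa=1$ it is the degenerate cyclotomic Hecke algebra. A similar uniform definition appears in~\cite{HM}. Let $*$ be the anti--involution fixing the generators. For a polynomial $F$, the relations give
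\begin{align}\label{slide}
F(X_i)T_i-T_iF(X_{i+1})=T_iF(X_i)-F(X_{i+1})T_i=\psi(X_{i+1})\frac{F(X_i)-F(X_{i+1})}{X_i-X_{i+1}}.
\end{align}

Let $H^{(j)}$ be the subalgebra generated by the $X_i$ and $T_i$ with $i>j$. It commutes with the subalgebra $B_j$ generated by $X_1,\dots,X_j,T_1,\dots,T_{j-1}$. We abbreviate
\begin{align*}
H'=H^{(1)},\qquad H''=H^{(2)},\qquad X=X_1,\qquad T=T_1,\qquad d_j=T_j\cdots T_2T_1,\qquad d_0=1.
\end{align*}
Terms involving a generator $T_i$ with $i\ge n$ are to be omitted throughout.

\begin{lemma}\label{basis}
We have $H^{(j)}\cong H_{n-j}(f)$, and the elements $X_{i+1}^rd_i$, for $0\le i<n$ and $0\le r<\ell$, form a basis of $H$ as a right $H'$--module. For $0\le j\le n$,
\begin{align}\label{mackey}
H=\bigoplus_{i<j,\ r<\ell}X_{i+1}^rd_iH'\ \oplus\ H^{(j)}d_jH',\qquad H^{(j)}d_jH'\cong H^{(j)}\otimes_{H^{(j+1)}}H'.
\end{align}
\end{lemma}
\begin{proof}
We first show that the monomials $T_wX_1^{r_1}\cdots X_n^{r_n}$, with $w\in\Sym_n$ and $0\le r_i<\ell$, form a basis. For $\kappa=0$ this is the theorem of Ariki and Koike~\cite{AK}, after adjoining the roots of $f$. In general we may take $\kappa$ and the coefficients of $f$ to be indeterminates over $\ZZ[q^{\pm1}]$. Then $H$ is non--negatively graded, with $\deg T_i=0$ and $\deg X_i=\deg\kappa=1$. The monomials span modulo $\kappa$, so they span. After inverting $1-q$, the substitution of $\psi(X_i)$ for $X_i$ makes $H$ an Ariki--Koike algebra, of rank $\ell^nn!$. So the monomials are independent.

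It follows that $H^{(j)}\cong H_{n-j}(f)$ and that the $d_iX^r$ form a basis over $H'$. By~\eqref{slide} and induction on $i$, the difference $d_iX^r-X_{i+1}^rd_i$ lies in $\sum_{i'<i,\,r'<\ell}X_{i'+1}^{r'}d_{i'}H'$. This gives the stated basis. Applying the same result to $H^{(j)}$ gives~\eqref{mackey}.
\end{proof}

In particular $H=A\oplus H'TH'$, where $A=\bigoplus_{r<\ell}X^rH'$. Let $\eps:H\to H'$ be the $H'$--bimodule map which kills $H'TH'$ and takes the coefficient of $X^{\ell-1}$ on $A$. Objects defined in the same way for $H^{(j)}$ carry a superscript $(j)$, or a prime if $j=1$.

\begin{lemma}\label{frob}
The following statements hold.
\begin{enumerate}
\item $\eps(X^rT)=\eps(TX^r)=0$ for $0\le r<\ell$, and $\eps(Xh)=\eps(hX)$ for $h\in H$.
\item $\eps(ThT)=q\eps'(h)$ for $h\in H'$.
\item There are $Y_r\in A$ such that the element of $H\otimes_{H'}H$ defined recursively by
\begin{align}\label{casimir}
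\gamma=\sum\gamma_1\otimes\gamma_2=\sum_{r<\ell}Y_r\otimes X^r+q^{-1}\sum\gamma_1'T\otimes T\gamma_2'
\end{align}
satisfies $h=\sum\eps(h\gamma_1)\gamma_2=\sum\gamma_1\eps(\gamma_2h)$ for all $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to check the last claim for $h=X^r$ and $h=T$. All claims then follow from~\eqref{slide}.

(2) Both sides are $H''$--bimodule maps. They vanish on $T_2$ by the braid relation. For $r<\ell$, equation~\eqref{slide} and (1) give $\eps(TX_2^rT)=\eps(X^rT^2)=q\eps(X^r)=q\eps'(X_2^r)$.

(3) The symmetric matrix $(\eps(X^{r+r'}))_{r,r'<\ell}$ has entries in the centre of $H'$. It has ones on the antidiagonal and zeros above it, so it is invertible. Let $(Y_r)$ be the basis of $A$ dual to $(X^r)$. For $h\in A$ the identities follow from (1). For $h=h_1Th_2$ with $h_1,h_2\in H'$, parts (1) and (2) and induction on $n$ give
$\sum\eps(h\gamma_1)\gamma_2=\sum h_1\eps'(h_2\gamma_1')T\gamma_2'=h$. The other identity is symmetric.
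\end{proof}

Thus $H'\subseteq H$ is a Frobenius extension, and induction is both left and right adjoint to restriction. Parts (1) and (3) formally imply
\begin{align}\label{central}
h\gamma=\gamma h\quad(h\in H)\qquad\text{and}\qquad\sum\gamma_1X\otimes\gamma_2=\sum\gamma_1\otimes X\gamma_2.
\end{align}

We now fix the trivial module. Let $u\in\kk$ and $u_j=u-[j]\psi(u)$, so that $u_{j+1}=qu_j-\kappa$ and $\psi(u_j)=q^j\psi(u)$. Let $f_0\in\kk[t]$ be monic of degree $\ell-1$, and put
\begin{align}\label{param}
f=(t-u_{n-1})f_0,\qquad g=(t-u_n)f_0,\qquad z=[n]f_0(u).
\end{align}
Then $g(u)=\psi(u)z$. The algebra $H$ has a character $\chi$ with $\chi(T_i)=q$ and $\chi(X_i)=u_{i-1}$. Every pair consisting of an algebra $H_n(f)$ and a character with $T_i\mapsto q$ has this form.

\begin{lemma}\label{bubble}
We have $\chi\eps(g(X)h)=\psi(u)\chi(h)$ for all $h\in H$, and $\sum\chi(\gamma_1\gamma_2)=z$.
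\end{lemma}
\begin{proof}
It suffices to check the first claim for $h=T$ and $h=X^r$. By~\eqref{slide}, $\eps(g(X)T)=\psi(X_2)$, which settles $h=T$. Put
\begin{align*}
\Omega_j=\chi\eps^{(j)}\big((t-X_{j+1})^{-1}\big)\in\kk[[t^{-1}]]\qquad\text{and}\qquad y=\psi(u_1)/(t-u_1).
\end{align*}
Equation~\eqref{slide} gives
\begin{align*}
(t-X)^{-1}T=T(t-X_2)^{-1}+\psi(X_2)(t-X_2)^{-1}(t-X)^{-1},
\end{align*}
so $\chi\eps((t-X)^{-1}T)=y\Omega_0$. Multiplying the same identity on the right by $T$ and applying $\chi\eps$ gives $(q-1)y\Omega_0+q\Omega_0=q\Omega_1+y^2\Omega_0$. Equivalently,
\begin{align*}
(t-u_0)(t-u_2)\Omega_0=(t-u_1)^2\Omega_1.
\end{align*}
Since $\Omega_{n-1}=1/f$, descending induction gives $g\Omega_j=(t-u_{j+1})/(t-u_j)$. The coefficient of $t^{-r-1}$ in $g\Omega_0$ is therefore $\chi\eps(g(X)X^r)=\psi(u)u^r$, as required.

By Lemma~\ref{frob}(3), it follows that $\psi(u)\sum\chi(\gamma_1\gamma_2)=g(u)=\psi(u)z$. We may cancel $\psi(u)$ when all parameters are indeterminates, and then specialise.
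\end{proof}

Let $V_0=\kk$ be the right $H$--module afforded by $\chi$, and put $V_{i+1}=V_i\otimes_{H'}H$. The \emph{cyclotomic $q$--partition algebras} are the centralisers
\begin{align*}
C_i=\End_H(V_i)\qquad\text{and}\qquad C_{i+\half}=\End_{H'}(V_i).
\end{align*}
We have $C_i\subseteq C_{i+\half}\subseteq C_{i+1}$, where the second inclusion is $\phi\mapsto\phi\otimes1$.

\section{A Presentation for Cyclotomic $q$--Partition Algebras}\label{s-pres}
Let $R=\ZZ[q^{\pm1},\kappa,u,z,g_1,\dots,g_{\ell-1}]$ and $g=t^\ell+g_{\ell-1}t^{\ell-1}+\dots+g_0$, where $g_0\in R$ is determined by $g(u)=\psi(u)z$. The data~\eqref{param} make $\kk$ an $R$--algebra. We use the abbreviations
\begin{gather*}
\eta_i=(1-p_{i+\half}x_i^{\ell-1})(1-x_ip_{i+\half}x_i^{\ell-2})\cdots(1-x_i^{\ell-1}p_{i+\half}),\\
\bar\tau_a=\tau_a-(q-1)\eta_i\quad(a=i+\tfrac12,\,i+1),\qquad\qquad
\pi_i=(\eta_{i-1}\bar\tau_{i+\half})^\ell\eta_{i-1}.
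\end{gather*}
Each of these expressions is its own mirror image.

\begin{theorem}\label{main}
For $k\in\half\ZZ_{\ge0}$, let $Q_k$ be the unital associative $R$--algebra with generators
\begin{align*}
x_a\quad(\tfrac12\le a\le k),\qquad p_a\quad(1\le a\le k),\qquad\tau_a\quad(\tfrac32\le a\le k),
\end{align*}
and the following relations and their mirror images.
\begin{enumerate}
\item (Commutation relations)
\begin{enumerate}
\item Each of $x_a,p_a,\tau_a$ commutes with $x_b$ if $b\ge a+\half$, with $p_b$ if $b\ge a+1$, and with $\tau_b$ if $b\ge a+\thalf$.
\item $\tau_{i+\half}\tau_{i+1}=\tau_{i+1}\tau_{i+\half}$.
\end{enumerate}
\item (Contraction relations)
\begin{enumerate}
\item $p_ap_{a\pm\half}p_a=p_a$ and $x_ap_a=x_{a-\half}p_a$.
\item $p_{i+\half}x_i^rp_{i+\half}=\delta_{r,\ell-1}p_{i+\half}$, for $0\le r<\ell$.
\item $\tau_ax_i^rp_{i+\half}=0$, for $0\le r<\ell$ and $a=i+\half,\,i+1$.
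\end{enumerate}
\item (Hecke relations)
\begin{enumerate}
\item $\tau_a^2=(q-1)\tau_a+q\eta_i$, for $a=i+\half,\,i+1$.
\item $\tau_{i+1}x_{i+1}\tau_{i+1}=q\eta_ix_i\eta_i+\kappa\tau_{i+1}$.
\item $\tau_{i+\half}x_{i-\half}\tau_{i+\half}=q\eta_ix_{i+\half}\eta_i+\kappa\tau_{i+\half}$.
\end{enumerate}
\item (Rotation relations) $\tau_{a+1}p_ap_{a+\half}=\tau_{a+\half}p_{a+1}p_{a+\half}$.
\item (Braid relations) $(\tau_a\tau_{a+1}\tau_a-\tau_{a+1}\tau_a\tau_{a+1})\pi_i=0$, for $i\ge2$ and $a=i-\half,\,i$.
\item (Initial relations) $x_\half=u$, \ $p_1^2=zp_1$, \ $g(x_1)=\psi(u)p_1$, \ $\tau_\thalf=q\eta_1$.
\end{enumerate}
Then $Q_k$ is a free $R$--module of rank $\beta_\ell(2k)$. For every commutative ring $\kk$ and all data~\eqref{param} with $n\ge2k$, we have $Q_k\otimes_R\kk\cong C_k$.
\end{theorem}

In this section we show that $\beta_\ell(2k)$ elements span $Q_k$. The proof is completed in \S\ref{s-sw}.

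For $a\le k$ we also write $Q_a$ for the image of $Q_a$ in $Q_k$. A product of subsets denotes its linear span. Put $I_a=Q_ap_aQ_a$, with $I_0=I_\half=0$. Reversal of words defines an anti--involution $*$ of $Q_k$. Relation (2b) gives $\eta_ix_i^rp_{i+\half}=0$ for $r<\ell$. With (2c) and (3a), this yields
\begin{align}\label{eta}
\eta_i^2=\eta_i,\qquad\tau_a\eta_i=\eta_i\tau_a=\tau_a,\qquad\tau_a\bar\tau_a=q\eta_i\qquad(a=i+\tfrac12,\,i+1).
\end{align}
Define $\nu_i=\ell i$ and $\nu_{i+\half}=1$.

\begin{lemma}\label{top}
The algebra $Q_a/I_a$ is a quotient of $H_{\lfloor a\rfloor}(g)$, and $\tau_{i+\half}\in q+I_{i+\half}$. Moreover,
\begin{align*}
Q_i=\sum_{r<\ell}x_i^rQ_{i-1}+Q_{i-1}\tau_iQ_{i-1}+I_i,
\end{align*}
where the middle term is omitted for $i=1$. For $a\ge\half$ there is a set $D_a\subseteq Q_a$ of at most $\nu_a$ elements with $Q_a=D_aQ_{a-\half}+I_a$.
\end{lemma}
\begin{proof}
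By (2a), the ideal $I_a$ contains $p_b$ for all $b\le a$. In the quotient, therefore, each $\eta_i$ is $1$, the $\tau_b$ and $\pi_i$ are invertible, and (5) becomes the usual braid relation. From $\tau_\thalf=q$ we obtain $\tau_{i+\half}=q$ for all $i$. By (3c), each $x_{i+\half}$ is then a scalar. With $m=\lfloor a\rfloor$, the assignment $X_j\mapsto x_{m+1-j}$, $T_j\mapsto\tau_{m+1-j}$ now defines a surjection $H_m(g)\to Q_a/I_a$. The remaining claims follow from Lemma~\ref{basis}.
\end{proof}

\begin{proposition}\label{jones}
For $1\le a\le k$, we have $p_aQ_{a-\half}p_a\subseteq Q_{a-1}p_a$ and $Q_ap_a=Q_{a-\half}p_a$. Consequently $I_a=Q_{a-\half}p_aQ_{a-\half}$.
\end{proposition}
\begin{proof}
The consequence follows by using $*$. We argue by induction on $a$. The case $a=1$ follows from $p_1^2=zp_1$ and $x_1p_1=up_1$.

\emph{The case $a=i+\half$.} Write $p=p_{i+\half}$ and $\tau=\tau_{i+\half}$. By Lemma~\ref{top} and induction,
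\begin{align}\label{cosets}
Q_i=\sum_yQ_{i-\half}\,y\,Q_{i-\half},\qquad y\in\{1,x_i,\dots,x_i^{\ell-1},p_i,\tau_i\},
\end{align}
with $\tau_i$ omitted if $i=1$. For $i\ge2$, relations (4) and (2a) give
\begin{align}\label{rot}
\tau_ip=\tau p_{i-\half}p_ip,\qquad\tau p_{i-\half}=\tau_ipp_ip_{i-\half},\qquad\tau p_{i-\half}\tau=\tau_ip\tau_i.
\end{align}
In particular $p\tau_ip=0$, so $pyp\in Rp$ for every $y$ in~\eqref{cosets}. As $p$ commutes with $Q_{i-\half}$, we obtain $pQ_ip\subseteq Q_{i-\half}p$. Hence $E=Q_i+Q_ipQ_i$ is a subalgebra with $Ep=Q_ip$. It contains $\eta_i$. It remains to show that it contains $\tau$ and $x_{i+\half}$.

If $i=1$, then $\tau=q\eta_1\in E$. Let $i\ge2$ and put $K=I_{i-\half}=Q_{i-1}p_{i-\half}Q_{i-1}$. The span $S$ of $1,\eta_i,\tau$ is a subalgebra. Since $\tau$ commutes with $Q_{i-1}$, equations~\eqref{rot} and their mirror images give $SKS\subseteq E$. Substitute $\tau_{i-\half}\in q+K$ and $\eta_{i-1}\in1+K$ into the braid relation for $\tau_{i-\half}$ and $\tau$, and expand. Every term containing a factor from $K$ lies in a power of $SKS$, and so in $E$. The sum of the other terms must also lie in $E$. By~\eqref{eta}, this sum is
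\begin{align*}
(q^2\tau-q\tau^2)\bar\tau^{\,\ell}=q(-q)^\ell(\tau-q\eta_i).
\end{align*}
Thus $\tau\in E$.

Now (3c) gives $\eta_ix_{i+\half}\eta_i\in E$. By (1a) and (2a), multiplication by $x_{i+\half}$ on either side preserves $Q_ipQ_i$, and this space contains $1-\eta_i$. Hence $x_{i+\half}\in E$, and $Q_{i+\half}=E$.

\emph{The case $a=i+1$.} Keep the notation above, and write $p'=p_{i+1}$ and $\tau'=\tau_{i+1}$. Relations (4) and (2a) give
\begin{align}\label{rot2}
\tau'p_ipp'=\tau p'.
\end{align}
Multiplying by $\bar\tau\bar\tau'$, and using (1b) and~\eqref{eta}, we obtain $\bar\tau'p'=\bar\tau p_ipp'$. Thus $\tau'p'\in Q_{i+\half}p'$.

Since $p'$ commutes with $Q_i$, we have $p'I_{i+\half}p'=Q_ip'pp'Q_i\subseteq Q_ip'$. The mirror image of~\eqref{rot2} gives
\begin{align*}
p'\tau p'=p'pp_i\tau'p'\in p'I_{i+\half}p'.
\end{align*}
As $\tau\in q+I_{i+\half}$, it follows that $(p')^2\in Q_ip'$. Since $Q_{i+\half}=Q_i+I_{i+\half}$, this proves $p'Q_{i+\half}p'\subseteq Q_ip'$.

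The space $Q_{i+\half}p'$ is therefore stable under left multiplication by $p'$. It is stable under $x_{i+1}$ by (1a) and (2a). By~\eqref{cosets},
\begin{align*}
Q_{i+\half}p'=\sum_yQ_{i-\half}\,yp'\,Q_i,\qquad y\in\{1,\ x_i^rp\ (r<\ell),\ p_ip,\ \tau_ip\}.
\end{align*}
As $\tau'$ commutes with $Q_{i-\half}$, it suffices to check that $\tau'yp'\in Q_{i+\half}p'$ for these $y$. We have treated $y=1$, and the next two cases are (2c) and~\eqref{rot2}. Finally, by~\eqref{rot} and~\eqref{rot2},
\begin{align*}
\tau'\tau_ipp'=\tau'\tau p_{i-\half}p_ipp'=\tau p_{i-\half}\tau'p_ipp'=\tau p_{i-\half}\tau p'.
\end{align*}
This completes the induction.
\end{proof}

\begin{proposition}\label{span}
The $R$--module $Q_k$ is spanned by $\beta_\ell(2k)$ elements.
\end{proposition}
\begin{proof}
For $a-c\in\ZZ_{\ge0}$, put $e_{a,c}=p_{c+1}p_{c+2}\cdots p_a$ and $J_{a,c}=Q_ae_{a,c}Q_a$. Both are taken to be zero if the second index is negative. The element $e_{a,c}$ commutes with $Q_c$. Proposition~\ref{jones} and relations (1a) and (2a) give
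\begin{align}\label{ee}
e_{a,c}Q_ae_{a,c}\subseteq e_{a,c}Q_c\qquad\text{and}\qquad e_{a,c}\,e_{a\pm\half,c\pm\half}\,e_{a,c}=e_{a,c}\quad(c\pm\tfrac12\ge0).
\end{align}
Consider paths in $\half\ZZ_{\ge0}$ with steps $\pm\half$. Give an upward step weight $1$, and a downward step from $b$ weight $\nu_b$. Let $w(a,c)$ be the total weight of the paths from $0$ to $c$ with $2a$ steps. We claim that there is a set $G_{a,c}\subseteq Q_a$ of at most $w(a,c)$ elements such that
\begin{align}\label{claim}
Q_ae_{a,c}\subseteq G_{a,c}\,e_{a,c}\,Q_c+J_{a,c-1}.
\end{align}

Take $G_{a,a}=\{1\}$. For $c<a$ we use induction on $a$. Write $b=a-\half$, $e=e_{a,c}$, $e_\pm=e_{b,c\pm\half}$ and $G_\pm=G_{b,c\pm\half}$, with $G_-$ empty if $c=0$. By Proposition~\ref{jones} and the identity $e=e_{a-1,c}\,e_+e$, we have $Q_ae=Q_be_+e$. By induction and Lemma~\ref{top},
\begin{align*}
Q_be_+\subseteq G_+e_+D_{c+\half}Q_c+J_{b,c-\half}\subseteq G_+e_+D_{c+\half}Q_c+G_-e_-Q_b+J_{b,c-\thalf}.
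\end{align*}
By~\eqref{ee}, we have $J_{b,c-\thalf}\subseteq J_{a,c-1}$ and $e_-Q_be=e_-ee_-Q_be\subseteq e_-eQ_c$. So $G_{a,c}=G_+e_+D_{c+\half}\cup G_-e_-$ satisfies~\eqref{claim} and has the required size.

From~\eqref{claim} and its image under $*$, we obtain $J_{k,c}\subseteq G_{k,c}\,e_{k,c}Q_c\,G_{k,c}^*+J_{k,c-1}$. Here $e_{k,c}I_c\subseteq J_{k,c-1}$, and $Q_c/I_c$ is spanned by $\nu_\half\nu_1\cdots\nu_c$ elements. Thus $Q_k=J_{k,k}$ is spanned by
\begin{align*}
\sum_cw(k,c)^2\,\nu_\half\nu_1\cdots\nu_c=w(2k,0)
\end{align*}
elements. The equality follows by cutting a path at its midpoint and reversing the second half.

For integers $m$, the polynomials $W_m=\sum_jw(m,j)t^j$ satisfy $W_0=1$ and $W_{m+1}=(1+t)(1+\ell\frac{d}{dt})W_m$. Hence $W_m=\sum_j\ell^{m-j}S(m,j)(1+t)^j$, and $w(2k,0)=\beta_\ell(2k)$.
\end{proof}

\section{Schur--Weyl Duality}\label{s-sw}
Fix $\kk$, $n$ and the data~\eqref{param}. Unadorned tensor products are over $H'$. We regard $V_m$ as $\kk\otimes_HH^{\otimes(m+1)}$, with elements $[h_0|h_1|\cdots|h_m]$. Define three endomorphisms of $H\otimes H$:
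\begin{itemize}
\item $P$ is the $(H,H)$--bimodule map $h\otimes h'\mapsto hh'\gamma$;
\item $\lambda$ is the $(H,H')$--bimodule map which kills $H\otimes A$ and sends $1\otimes T$ to $T\otimes T$;
\item $\rho$ is the $(H',H)$--bimodule map which kills $A\otimes H$ and sends $T\otimes1$ to $T\otimes T$.
\end{itemize}
The last two are well defined because $H'TH'\cong H'\otimes_{H''}H'$ and $T$ commutes with $H''$. By Lemma~\ref{frob}(3) and~\eqref{central},
\begin{align}\label{zig}
(1\otimes\eps)P(h\otimes h')=hh'\otimes1\qquad\text{and}\qquad(\eps\otimes1)P(h\otimes h')=1\otimes hh'.
\end{align}

\begin{proposition}\label{action}
There are compatible homomorphisms $\Phi:Q_k\otimes_R\kk\to C_k$ under which
\begin{itemize}
\item $x_i$ and $x_{i+\half}$ replace $h_i$ by $Xh_i$ and $h_iX$, respectively;
\item $p_i$ applies $P$ to $h_{i-1}\otimes h_i$, and $p_{i+\half}$ applies $\eps$ to $h_i$;
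\item $\tau_{i+\half}$ applies $\lambda$ to $h_{i-1}\otimes h_i$, and $\tau_{i+1}$ applies $\rho$ to $h_i\otimes h_{i+1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Each operator with index $a$ lies in $C_a$. The operators $x_b$, $p_b$ and $\tau_b$ are natural in the modules on which $C_{b-\half}$, $C_{b-1}$ and $C_{b-\thalf}$ act, respectively. This gives (1a). Both sides of (1b) kill $1\otimes A\otimes1$ and send $1\otimes T\otimes1$ to $T\otimes T\otimes T$. Relations (2) follow from~\eqref{zig}, \eqref{central} and Lemma~\ref{frob}(1).

The operator $x_i^rp_{i+\half}x_i^{\ell-1-r}$, acting on $h_i$, kills $H'TH'$ and the $X^{r'}$ with $r'<r$, and fixes $X^r$. So $\eta_i$ projects $h_i$ onto $H'TH'$ along $A$. Relation (3a) now follows from the quadratic relation for $T$. Both sides of (3b) kill $A\otimes H$. By~\eqref{slide}, both send $T\otimes1$ to $T\otimes TXT=T\otimes(qX_2+\kappa T)$. Relation (3c) is symmetric.

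For (4) with $a=i$, the operators $\tau_{i+1}p_i$ and $\tau_{i+\half}p_{i+1}$ both send $1\otimes1\otimes1$ to $q^{-1}\sum\gamma_1'T\otimes T\otimes T\gamma_2'$, by~\eqref{casimir}. Both sides of the mirror image kill $1\otimes A\otimes1$ and send $1\otimes T\otimes1$ to $T\otimes1\otimes T$.

For (4) with $a=i-\half$, equation~\eqref{zig} reduces the relation to $\lambda(1\otimes h)=\rho(h\otimes1)$, which is clear. For the mirror image, follow $(\eps\otimes1)\lambda$ and $(1\otimes\eps)\rho$ by the multiplication map. Both composites kill $A\otimes H+H\otimes A$, by Lemma~\ref{frob}(1). For $h\in H'$, both send $Th\otimes T$ to $q\eps'(h)T$, by Lemma~\ref{frob}(2).

For (5), write the product of factors $i-1$ and $i$ as $H\otimes H=Z+W$, where
\begin{align*}
Z=A\otimes H+H\otimes A+\sum_{r<\ell}Z_r,\qquad Z_r=H'TX_2^r\otimes TH',\qquad W=H'T_1T_2\otimes T_1H'.
\end{align*}
The operator $\bar\tau_{i+\half}$ kills $H\otimes A$ and sends $h\otimes T$ to $qhT^{-1}\otimes T$. By~\eqref{slide}, $TX_2^r\in X^rT+\sum_{r'<r}H'X^{r'}$. Therefore
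\begin{align*}
\bar\tau_{i+\half}Z_r\subseteq A\otimes H+\sum_{r'<r}Z_{r'}\qquad\text{and}\qquad\bar\tau_{i+\half}(A\otimes H)\subseteq Z.
\end{align*}
It follows that $\pi_iZ=0$ and $\lambda Z\subseteq Z$. By symmetry $\rho Z\subseteq Z$. The operators $\tau_{i-\half}$ and $\tau_{i+1}$ preserve $H\otimes Z\otimes H$ by their definitions. So (5) and its mirror image hold on $H\otimes Z\otimes H$.

On an element $h\otimes T_1T_2\otimes T_1\otimes h'$ of $H\otimes W\otimes H$, the operators $\tau_{i-\half}$ and $\tau_{i+\half}$ replace $h$ by $hT_1$ and $hT_2$. The operators $\tau_i$ and $\tau_{i+1}$ replace $h'$ by $T_2h'$ and $T_1h'$. Thus the ordinary braid relations hold on this subspace, and $\pi_i$ preserves it. This proves (5).

The first and last relations in (6) follow from $\chi(X)=u$ and $\chi(T)=q$. The other two follow from Lemma~\ref{bubble}, since $p_1[1|1]=\sum\chi(\gamma_1)[1|\gamma_2]$ and $g(x_1)[1|1]=\sum\chi\eps(g(X)\gamma_1)[1|\gamma_2]$.
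\end{proof}

We omit $\Phi$ from the notation where possible. Define natural $H$--module maps
\begin{align*}
\mu:V_{j+1}\to V_j,\quad v\otimes h\mapsto vh,\qquad\text{and}\qquad\Delta:V_j\to V_{j+1},\quad v\mapsto\sum v\gamma_1\otimes\gamma_2.
\end{align*}
Then $\mu$ is surjective, $\Delta$ is injective, and $\Delta^{m-j}\mu^{m-j}=e_{m,j}$ on $V_m$. Call a map $V_i\to V_j$ \emph{admissible} if it equals $\mu^{m-j}y\Delta^{m-i}$ for some $m$ and some $y\in Q_m\otimes_R\kk$.

\begin{lemma}\label{adm}
Admissible maps are closed under linear combinations, composition and $\phi\mapsto\phi\otimes1$. An admissible endomorphism of $V_j$ lies in $\Phi(Q_j\otimes_R\kk)$.
\end{lemma}
\begin{proof}
By~\eqref{zig}, $\mu p_{m+\half}\Delta=1$ on $V_m$ for $m\ge1$, so $m$ can always be increased. This gives closure under linear combinations and composition. For the maps $\mu$ and $\Delta$ between $V_j$ and $V_{j-1}$, equation~\eqref{zig} gives $\mu\otimes1=\mu p_{j+\half}p_j$ and $\Delta\otimes1=p_jp_{j+\half}\Delta$. This gives closure under $\phi\mapsto\phi\otimes1$. Finally, \eqref{ee} gives $e_{m,j}ye_{m,j}=y'e_{m,j}$ with $y'\in Q_j\otimes_R\kk$. Cancelling $\Delta^{m-j}$ and $\mu^{m-j}$, we obtain $\mu^{m-j}y\Delta^{m-j}=y'$.
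\end{proof}

For $0\le j\le n$, let $M_j=\kk\otimes_{H^{(j)}}H$, with generator $v_j=1\otimes1$. The algebra $B_j$ acts on $M_j$ by the endomorphisms $y\cdot v_jh=v_jyh$.

For a pair $\xi=(i,r)$ with $0\le i<j$ and $0\le r<\ell$, put
\begin{align*}
y_\xi=X_{i+1}^rd_i\qquad\text{and}\qquad y_\xi^\vee=q^{-i}d_i^*X_{i+1}^{\ell-1-r}.
\end{align*}
Order the pairs by increasing $i$, and then by decreasing $r$. Using $X_{i+1}=q^{-1}(T_iX_iT_i-\kappa T_i)$, express these elements in $X_1,T_1,\dots,T_{j-1}$. Substituting $x_j,\tau_j,\dots,\tau_2$ for these letters gives elements $\tilde y_\xi,\tilde y_\xi^\vee\in Q_j$. Define $\Pi_0=\Pi_1=1$ and
\begin{align}\label{Pi}
\Pi_{j+1}=\prod_\xi\big(1-\tilde y_\xi\,p_{j+\half}\,\tilde y_\xi^\vee\big)\cdot\Pi_j,
\end{align}
where $\xi$ increases from right to left. The elements $\Pi_j\in Q_j$ do not depend on $n$.

\begin{proposition}\label{decomp}
For $j\le n$, the map $v_j\mapsto[d_0|d_1|\cdots|d_{j-1}|1]$ embeds $M_j$ in $V_j$, and $\Pi_j$ acts as a projection onto $M_j$. The elements $x_j,\tau_j,\dots,\tau_2$ act on $M_j$ as $X_1,T_1,\dots,T_{j-1}$. The element $\Pi_{n+1}$ acts as zero. Moreover,
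\begin{align*}
V_m\cong\bigoplus_{j\le n}M_j^{\oplus\,\ell^{m-j}S(m,j)},
\end{align*}
with admissible inclusions and projections.
\end{proposition}
Here a map out of $M_j$ is called admissible if its composite with $\Pi_j$ is admissible.
\begin{proof}
We have $M_0=V_0$ and $M_1=V_1$. Suppose that the claims about $M_j$ hold, where $1\le j\le n$. By~\eqref{mackey},
\begin{align}\label{step}
M_j\otimes H=\bigoplus_\xi(v_jy_\xi\otimes1)H\ \oplus\ (v_jd_j\otimes1)H\cong M_j^{\oplus\ell j}\oplus M_{j+1},
\end{align}
with the last summand omitted if $j=n$. Consider the admissible maps
\begin{align*}
\phi_\xi=\tilde y_\xi p_{j+\half}\Delta:\ v_jh\mapsto v_jy_\xi\otimes h,\qquad
\theta_\xi=\mu p_{j+\half}\tilde y_\xi^\vee:\ v_jh\otimes h'\mapsto v_j\eps(y_\xi^\vee h)h'.
\end{align*}
Lemma~\ref{frob}(2) gives $\eps(d_i^*hd_i)=q^i\eps^{(i)}(h)$ for $h\in H^{(i)}$. With Lemma~\ref{frob}(1), this shows that $\theta_\xi$ kills the last summand of~\eqref{step}, that $\theta_\xi\phi_{\xi'}=0$ for $\xi'>\xi$, and that $\theta_\xi\phi_\xi=1$. The matrix $(\theta_\xi\phi_{\xi'})$ is thus unitriangular, so its inverse has admissible entries. Hence all the projections in~\eqref{step} are admissible. Since $\phi_\xi\theta_\xi=\tilde y_\xi p_{j+\half}\tilde y_\xi^\vee$, the element~\eqref{Pi} projects onto the last summand.

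On $v_{j+1}=v_jd_j\otimes1$, the elements $x_{j+1}$ and $\tau_{j+1}$ act as $X_1$ and $T_1$. For $i<j$, the map $T_i\otimes1$ acts as $T_{i+1}$, because $T_id_j=d_jT_{i+1}$. This completes the induction. The decomposition of $V_m$ follows by iterating~\eqref{step} and using Lemma~\ref{adm}.
\end{proof}

For $j<n$, define $\pr:M_{j+1}\to M_j$ and $\iota:M_j\to M_{j+1}$ by
\begin{align*}
\pr(v_{j+1})=v_j\qquad\text{and}\qquad\iota(v_j)=\sum\chi(\gamma_1^{(j)})\,v_{j+1}\gamma_2^{(j)}.
\end{align*}
Both maps commute with $B_j$. From the definition of $\mu$, and by iterating~\eqref{casimir} $j$ times, we obtain
\begin{align}\label{mu-pr}
\mu|_{M_{j+1}}=\pr\circ\, d_j\qquad\text{and}\qquad\Pi_{j+1}\Delta|_{M_j}=q^{-j}d_j^*\circ\iota.
\end{align}
As $d_j$ is invertible in $B_{j+1}$, the maps $\pr$ and $\iota$ are admissible.

\begin{proposition}\label{hom}
For $i,j\le n$, the module $\Hom_H(M_i,M_j)$ has a basis of maps of the form
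\begin{align*}
\pr^{m-j}\circ\,y\circ\iota^{m-i},\qquad\text{where }\max(i,j)\le m\le n\text{ and }y\in B_m.
\end{align*}
The number of basis elements with given $i,j,m$ is the same for all $n\ge m$.
\end{proposition}
\begin{proof}
The module in question is the space of vectors in $M_j$ on which $H^{(i)}$ acts by $\chi$. Apply~\eqref{mackey} successively to $H,H',\dots,H^{(i-1)}$. This writes $M_j$ as a direct sum of $H^{(i)}$--modules $v_jyH^{(i)}\cong\kk\otimes_{H^{(m)}}H^{(i)}$ with $y\in B_m$. The number of summands with a given $m\le n$ does not depend on $n$. Since induction is right adjoint to restriction, the $\chi$--eigenspace of $\kk\otimes_{H^{(m)}}H^{(i)}=v_mH^{(i)}$ is free of rank one, with basis $\iota^{m-i}(v_i)$. The result follows.
\end{proof}

\begin{theorem}\label{onto}
For all $n\ge1$ and $k\in\half\ZZ_{\ge0}$, the map $\Phi:Q_k\otimes_R\kk\to C_k$ is surjective, and $C_k$ is free of rank $\sum_{j\le n}\ell^{2k-j}S(2k,j)$.
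\end{theorem}
\begin{proof}
The two adjunctions give $C_k\cong\Hom_H(V_{2k},\kk)$. Since $\Hom_H(M_j,\kk)\cong\kk$, Proposition~\ref{decomp} gives the rank. By Propositions~\ref{decomp} and~\ref{hom}, every $H$--endomorphism of $V_i$ is admissible. So Lemma~\ref{adm} gives surjectivity for integers $k$.

Let $y\in C_{i-\half}$. Then $yp_i\in C_i=\Phi(Q_i\otimes_R\kk)$. By Proposition~\ref{jones},
\begin{align*}
yp_{i+\half}=p_{i+\half}\,yp_i\,p_{i+\half}=y'p_{i+\half}\qquad\text{for some }y'\in\Phi(Q_{i-\half}\otimes_R\kk).
\end{align*}
Evaluating on $v\otimes X^{\ell-1}$, for $v\in V_{i-1}$, gives $y=y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n\ge2k$, the $\beta_\ell(2k)$ spanning elements of Proposition~\ref{span} map to a spanning set of a free $\kk$--module of the same rank. They therefore map to a basis, and $\Phi$ is an isomorphism.

Let $\Lambda$ be the polynomial ring over $\ZZ[q^{\pm1}]$ in $\kappa$, $u$ and the non--leading coefficients of $f_0$. Map $R$ to $\Lambda[\zeta]$ by
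\begin{align*}
g\mapsto(t-u+\zeta\psi(u))f_0\qquad\text{and}\qquad z\mapsto\zeta f_0(u).
\end{align*}
This map is injective, because every complex point of $R$ with $\psi(u)\ne0$ lifts to $\Lambda[\zeta]$ on choosing a root of $g$. Setting $\zeta=[n]$ recovers~\eqref{param}. The coefficients of a linear relation among the spanning elements thus vanish at $\zeta=[n]$ for all large $n$. So they are zero, and $Q_k$ is free.
\end{proof}

We turn to the range $n<2k$, with $k$ an integer. Put $s=n+1$. If $s\le k$, let $\omega_{k,n}=\Pi_s$. If $k<s\le2k$, use~\eqref{ee} to choose $\omega_{k,n}\in Q_k$ with
\begin{align*}
\omega_{k,n}\,e_{s,k}=e_{s,k}\,\bar\tau_2(\bar\tau_3\bar\tau_2)\cdots(\bar\tau_s\cdots\bar\tau_2)\,\Pi_s\,e_{s,k}.
\end{align*}

\begin{theorem}\label{kernel}
Let $k$ be an integer and $1\le n<2k$. Over any commutative ring, $C_k$ is presented by the relations of Theorem~\ref{main} and the single further relation $\omega_{k,n}=0$.
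\end{theorem}
\begin{proof}
Write $\omega=\omega_{k,n}$. Since $\Pi_{n+1}$ acts as zero, the cancellation used in Lemma~\ref{adm} gives $\Phi(\omega)=0$.

\emph{Reduction to a finite field.} By Theorem~\ref{onto}, it suffices to treat $\kk=\Lambda$. The kernel of $(Q_k\otimes_R\Lambda)/(\omega)\to C_k$ is a finitely generated direct summand, and the residue fields of $\Lambda$ at maximal ideals are finite. By Nakayama's lemma, it suffices to prove
\begin{align}\label{bound}
\dim\,(Q_k\otimes_R\kk)/(\omega)\le\dim C_k
\end{align}
when $\kk$ is a finite field.

In that case we can choose $N\ge2k$ with $[N-n]=0$. The data~\eqref{param} are the same for $N$ as for $n$. \emph{For the rest of the proof, all modules are formed for $H_N(f)$.} By Theorem~\ref{main}, $Q_k\otimes_R\kk=\End(V_k)$. Propositions~\ref{decomp} and~\ref{hom} give a basis of this algebra. The number of basis elements with $m\le n$ is the right hand side of~\eqref{bound}. So it suffices to show that $(\omega)$ contains every map $\pr^{m-j}y\,\iota^{m-i}$ between summands $M_i$ and $M_j$ of $V_k$ for which $m\ge s$ and $y\in B_m$.

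\emph{The case $s\le k$.} Such a map factors through $M_{\max(i,s)}$. By~\eqref{step}, this module is isomorphic to a summand of $\Pi_sV_k$. So the map lies in $(\Pi_s)$.

\emph{The case $k<s\le2k$.} Let $w_0$ and $w_0'$ be the longest elements of $\Sym_s$ and $\Sym_k$, and put $d=d_k\cdots d_{s-1}$, so that $T_{w_0}=T_{w_0'}d$. By~\eqref{mu-pr}, the element $\omega$ acts, up to a power of $q$, as
\begin{align*}
\pr^{s-k}d\,T_{w_0}^{-1}d^*\iota^{s-k}\,\Pi_k=T_{w_0'}^{-1}\big(\pr^{s-k}T_{w_0}\iota^{s-k}\big)T_{w_0'}^{-1}\,\Pi_k.
\end{align*}
Let $\mathcal{I}$ be the ideal of $\End(M_k)$ generated by $\pr^{s-k}T_{w_0}\iota^{s-k}$. Since $i,j\le k$, it suffices to show that
\begin{align}\label{goal}
\pr^{m-k}B_m\,\iota^{m-k}\subseteq\mathcal{I}\qquad\text{for }s\le m\le N.
\end{align}

We use the following identities, in which the target of the first two maps and the source of the last three is $M_j$:
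\begin{gather}
\pr X_{j+1}=u_j\pr,\qquad\pr^2T_{j+1}=q\pr^2,\qquad T_{j+1}\iota^2=q\iota^2,\label{id-1}\\
\pr\iota=[N-j]f_0(u_j),\qquad\pr T_j\,\iota\in\iota\pr+B_j.\label{id-2}
\end{gather}
The first two are clear. Those in~\eqref{id-2} follow from Lemma~\ref{bubble} and~\eqref{casimir}. For the third, $T_{j+1}\iota^2(v_j)$ is a $\chi$--eigenvector in $v_{j+2}H^{(j)}$, and hence a multiple of $\iota^2(v_j)$. Applying $\pr^2$ over the domain $\Lambda$ shows that the multiplier is $q$, and we then specialise.

Consider~\eqref{goal} for $m=s$. The algebra $B_s$ is spanned by the products of a monomial in the $X_i$ with some $T_w$, $w\in\Sym_s$. By~\eqref{id-1}, we need only treat $\pr^{s-k}T_w\iota^{s-k}$. Up to left and right multiplication by units of $B_k$, this map depends only on the double coset of $w$ under $\Sym_k\times\Sym_{s-k}$. The minimal double coset representatives exchange the intervals $(k-r,k]$ and $(k,k+r]$, for $0\le r\le s-k$. For $r=s-k$, the double coset contains $w_0$. For $r<s-k$, the representative $w$ lies in $\Sym_n$, and
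\begin{align*}
\pr T_w\,\iota=[N-n]f_0(u_n)T_w=0\qquad\text{on }M_n.
\end{align*}
This proves~\eqref{goal} for $m=s$.

Next, $B_m=\kk[X_m](B_{m-1}+B_{m-1}T_{m-1}B_{m-1})$. So~\eqref{id-1} and~\eqref{id-2} give $\pr B_m\,\iota\subseteq B_{m-1}+B_{m-1}\,\iota\pr B_{m-1}$. By induction from the trivial case $m=k+1$, it follows that
\begin{align*}
\pr B_m\,\iota^{m-k}\subseteq B_{m-1}\,\iota^{m-1-k}\End(M_k)\qquad\text{for }m>k.
\end{align*}
Thus~\eqref{goal} for $m-1$ implies~\eqref{goal} for $m$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repair}]
Take $\ell=q=1$ and $\kappa=u=0$. Then $H=\kk\Sym_n$, and $H'$ is the group algebra of the stabiliser of $1$. Let $\Sym_n$ act on letters from the right. Identify $V_k$ with $V^{\otimes k}$ by sending $[w_0|\cdots|w_k]$ to the word in which $\alpha_i$ is the image of $1$ under $w_i\cdots w_k$. The operators $p_a$ and $\tau_a$ of Proposition~\ref{action} then become those of \S\ref{s-part}. Relations~\eqref{new-1} and~\eqref{new-2} are equivalent to (4) and (5) with $a=i-\half$. So they hold on $V^{\otimes k}$ for all $n$, and hence in $\mathcal{A}_k(z)$. Thus the algebra $\mathcal{E}$ presented in Theorem~\ref{repair} maps onto $\mathcal{A}_k(z)$.

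Put $x_a=0$ in $\mathcal{E}$. Relations (1), (2), (3) and (6) of Theorem~\ref{main} follow directly from (E1)--(E3). For $a=i$, relation (4) follows on multiplying the first relation of (E4) by $s_i$ on the left and $p_{i+\half}$ on the right. Relation (5) for $a=i$ was used in \S\ref{s-pres} only in the quotients considered in Lemma~\ref{top}. In those quotients every $\sigma_{j+\half}$ equals $1$, by~\eqref{new-2}, so this relation follows from (E1). The proof of Proposition~\ref{span} therefore applies to $\mathcal{E}$, and $\beta_1(2k)$ elements span $\mathcal{E}$. Hence $\mathcal{E}\cong\mathcal{A}_k(z)$.

For the last claim, fix $i\ge2$. In $\mathcal{A}_k(z)$, multiply $\sigma_{j+\half}$ and $\sigma_{j+1}$ by the involution $2p_{j+\half}-1$, for all $j\ge i$. This fixes $s_j$ and changes the signs of $\tau_{j+\half}$ and $\tau_{j+1}$. It preserves (E1)--(E4). Indeed, $p_{j+\half}$ commutes with every generator that (E2) requires to commute with $\sigma_{j+\half}$ or $\sigma_{j+1}$, and with both sides of the second relation of (E4).

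Apply this change to the representation $p_a\mapsto0$, $\sigma_a\mapsto1$ over $\mathbb{Q}$. The result satisfies all the relations except the $i$th relation~\eqref{new-2} and its mirror image. Next apply it to $V^{\otimes k}$ over $\mathbb{Q}$ with $n=2$, where every $\pi_j$ acts as zero. The result satisfies all the relations except the $i$th relation~\eqref{new-1} and its mirror image.
\end{proof}

\begin{remark}
The commuting generators $x_a$ generalise the Jucys--Murphy elements of the partition algebra. Take $\ell=q=\kappa=1$ and $u=z=n$. Then $H=\kk\Sym_n$ and $X=1+\sum_{j>1}(1\;j)$. Comparison with~\cite[Proposition~5.3]{En} shows that $x_i$ and $x_{i-\half}$ act on $V^{\otimes k}$ as $L_i$ and $n-L_{i-\half}$.
\end{remark}

\end{document}
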